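\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hp}{\mathcal{H}_+}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Stein}{\mathbb{S}_\pi}
\newcommand{\head}[1]{\vspace{5pt}\noindent{\bf #1:}}
\newcommand{\step}[2]{\vspace{5pt}\noindent{\bf Step \##1:} {\it #2}}

\begin{document}

\title{Exact Convergence Rates for Control Functional Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Control functionals combine the gradient of a log-density with a reproducing kernel to accelerate Monte Carlo integration.
For a density with $a+1$ derivatives and a kernel with $b+1$ derivatives in each argument, on a bounded domain in $\mathbb{R}^d$, Oates, Cockayne, Briol and Girolami bounded the mean square error by $O(n^{-1-2(a\wedge b)/d+\epsilon})$.
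We show that, under their assumptions, the minimax mean square error has exact order $n^{-2-2\kappa/d}$, where $\kappa=a\wedge b$ if $d\ge2$ and $\kappa=b$ if $d=1$.
A ridge-regularised control functional attains this order, with no logarithmic loss, from independent samples and from Markov chain output.
It also satisfies an oracle inequality for every square-integrable test function.
The interpolating control functional has the same worst-case order when $d\ge2$ and $a<b$, and loses exactly a factor $(\log n)^{1+2b/d}$ in all other cases.
\end{abstract}

\section{Introduction}

The subject of this paper is the accuracy with which
$$\Pi(f)=\int f\,\mathrm{d}\Pi$$
can be estimated from the values of $f$ at $n$ states sampled from $\Pi$, when the density $\pi$ of $\Pi$ is known up to a constant factor.
The gradient $\nabla\log\pi$ does not involve that factor, and integration by parts turns it into a large supply of functions with mean zero.
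Subtracting a well-chosen one from $f$ can reduce the error far below the Monte Carlo level.

\head{Main Contribution}
We determine the exact order of this error in the setting of Oates, Cockayne, Briol and Girolami \cite{OCBG}.
Under their assumptions, we improve their mean square error bound by more than a factor $n$ and prove that no estimator can improve it further.

\head{Control Functionals}
Gradient-based control variates appear in \cite{Assaraf,Mira}.
Oates, Girolami and Chopin \cite{OGC} replaced a finite family of them by a reproducing kernel Hilbert space (RKHS) $\Hp$, all of whose elements have known integrals.
Part of the sample is used to fit an element of $\Hp$ to $f$, and the rest is used to average the residual.
A recent account is \cite{LMO}.

\head{Technical Contribution}
Let $\pi$ have $a+1$ derivatives and let the kernel have $b+1$ derivatives in each argument.
Theorems 1 and 2 of \cite{OCBG} give mean square error $O(n^{-1-2(a\wedge b)/d+\epsilon})$ for $f\in\Hp$, on an event where the sample fills the domain.
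Put
\begin{equation}\label{kappa}
\kappa:=\begin{cases}a\wedge b,& d\ge2,\\ b,& d=1.\end{cases}
\end{equation}
When both parts of the sample have size proportional to $n$, we prove the following.
\begin{enumerate}
\item With ridge regularisation the mean square error is $O(n^{-2-2\kappa/d})$, with no restriction to an event. An oracle inequality covers $f\notin\Hp$, a case left open in \cite{OCBG}.
\item This order is minimax for all $a$, $b$ and $d$. Thus the smoothness of $\pi$ is irrelevant in dimension one and is a real constraint in every higher dimension.
\item Without regularisation the exact worst-case order is $n^{-2-2a/d}$ if $d\ge2$ and $a<b$, and $n^{-1}(\log n/n)^{1+2b/d}$ otherwise.
\end{enumerate}
The upper bounds hold for independent samples and for the Markov chains considered in \cite{OCBG}.

\head{Relation to Earlier Work}
For bounded kernels, Lam and Zhang \cite{Lam} obtain mean square error $O(n^{-3/2})$ for $f\in\Hp$, and the ridge bound of Mourtada and Rosasco \cite{MR} yields $O(n^{-2})$.
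Neither uses smoothness.
The leave-one-out argument of \cite{MR} is the starting point for our ridge analysis.

A second line of work concerns Sobolev spaces.
Barp et al.\ \cite{Barp} identify a second-order Stein RKHS on a compact manifold with a Sobolev space.
Krieg, Novak and Sonnleitner \cite{KNS} show that independent uniform points attain the optimal randomised Sobolev rates of Bakhvalov \cite{Bakhvalov}, and we borrow their use of a local covering radius.
Bandoni, Robert and Stoehr \cite{Bandoni} obtain optimal worst-case rates, up to logarithms, for Sobolev kernel quadrature at random nodes.
Under the assumptions of \cite{OCBG}, $\Hp$ need not be a Sobolev space, and the Sobolev rate for smoothness $a\wedge b$ only returns the exponent in \cite{OCBG}.

The extra factor $n^{-1}$ comes from the Hilbert structure of $\Hp$.
For independent samples, and up to logarithms, it can be extracted by operator concentration in the manner of Krieg and Ullrich \cite{KU} and of Long, Peng and Wu \cite{Long}.
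Lemma \ref{discrete}(i) below is an argument of that known type.
The main new arguments are a resampling inequality that removes the logarithm, also for Markov chains, and a construction showing that the dependence on $a$ is necessary.
Our example in which interpolation loses a logarithm is a coupon collector argument, a device used for lower bounds in learning theory by Auer and Ortner \cite{Auer}.

\head{Outline}
Sec.~\ref{methods} defines the estimators and states the results, and Sec.~\ref{conclusion} records what remains open.
All proofs are in Sec.~\ref{supplement}.

\section{Methods}\label{methods}

\subsection{Set-up and Notation}

Let $\X\subset\mathbb{R}^d$ be open and let $\Pi$ have density $\pi$ on its closure $\overline\X$.
Write $\|\cdot\|_2$ for the norm of $L^2(\Pi)$, $\sigma^2(f)=\|f-\Pi(f)\|_2^2$, and $\|\cdot\|_{C^j}$ for the largest supremum norm of a derivative of order at most $j$.
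Let $\mathcal{H}$ be an RKHS on $\overline\X$ with kernel $k$.
Fix integers $a,b\ge0$ and a number $L$.
The following are assumed throughout.
\begin{enumerate}
\item[(A1)] $\X$ is bounded and has piecewise smooth boundary. Each point of $\overline\X$ is the apex of a cone, of fixed angle and radius, whose interior lies in $\X$.
\item[(A2)] $\pi$ is positive and of class $C^{a+1}$ on $\overline\X$, with $\|\log\pi\|_{C^{a+1}}\le L$.
\item[(A3)] The derivatives $\partial_x^\alpha\partial_{x'}^{\alpha'}k$ with $|\alpha|,|\alpha'|\le b+1$ are continuous on $\overline\X\times\overline\X$ and bounded by $L^2$, and $k(x,\cdot)=0$ for $x\in\partial\X$.
\end{enumerate}
These are the conditions of \cite{OCBG} on the domain, density and kernel, with $L$ naming bounds that exist by compactness.
The letters $C,c$ denote positive constants that depend only on $\X,a,b,L$ and, for Markov chains, on $N,\upsilon$ in (A4) below.

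\subsection{Control Functionals}

The Stein operator is $\Stein\phi=\nabla\cdot\phi+\phi\cdot\nabla\log\pi=\pi^{-1}\nabla\cdot(\pi\phi)$.
Fields $\phi\in\mathcal{H}^d$ vanish on $\partial\X$, so $\Pi(\Stein\phi)=0$.
Let
$$\Hp=\{\beta+\Stein\phi:\ \beta\in\mathbb{R},\ \phi\in\mathcal{H}^d\},\qquad
\|v\|_+^2=\min\{\beta^2+\|\phi\|_{\mathcal{H}^d}^2:\ v=\beta+\Stein\phi\}.$$
This is an RKHS whose kernel $k_+$ is explicit in terms of $k$ and $\nabla\log\pi$ \cite{OGC}, and $\Pi(\beta+\Stein\phi)=\beta$.

Given states $x_1,\dots,x_n$ and $2\le m<n$, put $\mathcal{D}_0=(x_1,\dots,x_m)$ and
$$I_{m,n}=\Pi(f_m)+\frac1{n-m}\sum_{i=m+1}^n(f-f_m)(x_i).$$
We consider two choices of $f_m$.
The \emph{ridge} control functional with parameter $\lambda>0$ is
$$f_m=\arg\min_{g\in\Hp}\ \sum_{i=1}^m(f-g)(x_i)^2+\lambda\|g\|_+^2 .$$
Its coefficients solve a linear system with matrix $\mathbf{K}_++\lambda\mathbf{I}$, where $\mathbf{K}_+=[k_+(x_i,x_j)]_{i,j\le m}$.
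For $f\in\Hp$, the \emph{interpolating} control functional is the element of least norm that agrees with $f$ on $\mathcal{D}_0$.
It always exists, and it is the function used in \cite{OCBG} whenever $\mathbf{K}_+$ is invertible.

For independent samples, $I_{m,n}$ is unbiased and
\begin{equation}\label{mse}
\E\big(I_{m,n}-\Pi(f)\big)^2=(n-m)^{-1}\,\E\,\sigma^2(f-f_m).
\end{equation}

\subsection{Theoretical Results}

\subsubsection{The Case of Independent Samples}

The first ingredient compares the $L^2$ norm on $\Hp$ with its empirical version.
For independent $z_1,\dots,z_M\sim\Pi$, let $\mathcal{S}(t)$ be the event that
$$\|v\|_2^2\le\frac2M\sum_{j=1}^Mv(z_j)^2+\Big(\frac tM\Big)^{1+2\kappa/d}\|v\|_+^2\qquad\text{for all }v\in\Hp .$$

\begin{lemma}\label{discrete}
Fix $A>0$. For all sufficiently large $M$ and all $2\le t\le\log^2M$:
\begin{enumerate}
\item[(i)] $\Prob[\mathcal{S}(t)^c]\le CMe^{-ct}$;
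\item[(ii)] if $d\ge2$ and $a<b$, then also $\Prob[\mathcal{S}(t)^c]\le C_At^{-A}$.
\end{enumerate}
\end{lemma}

In general this uniform comparison needs $t$ of order $\log M$.
Ridge regularisation avoids that cost.

\begin{theorem}\label{ridge}
Let the states be independent draws from $\Pi$ and let $\lambda\ge m^{-2\kappa/d}$.
For every $f\in L^2(\Pi)$, the ridge estimator satisfies
$$\E\big(I_{m,n}-\Pi(f)\big)^2\le\frac{C}{n-m}\,\inf_{g\in\Hp}\Big\{\|f-g\|_2^2+\frac\lambda m\|g\|_+^2\Big\}.$$
In particular, for $f\in\Hp$ and $\lambda=m^{-2\kappa/d}$, the left side is at most $C(n-m)^{-1}m^{-1-2\kappa/d}\|f\|_+^2$.
\end{theorem}

For the interpolating estimator, define
$$\varepsilon_m:=\begin{cases}m^{-1-2a/d},& d\ge2\text{ and }a<b,\\ (\log m/m)^{1+2b/d},&\text{otherwise}.\end{cases}$$

\begin{theorem}\label{interp}
Let the states be independent draws from $\Pi$.
For every $f\in\Hp$, the interpolating estimator satisfies
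$$\E\big(I_{m,n}-\Pi(f)\big)^2\le C(n-m)^{-1}\varepsilon_m\|f\|_+^2 .$$
\end{theorem}

\subsubsection{The Case of Non-Independent Samples}

Now let the states form a Markov chain with transition kernel $P$ and invariant distribution $\Pi$.
\begin{enumerate}
\item[(A4)] There are $N\ge1$ and $0<\upsilon\le\frac12$ such that $P^N(x,\cdot)\ge\upsilon\Pi$ for all $x$.
\end{enumerate}
The chains in \cite{OCBG} are reversible and uniformly ergodic, which implies (A4); see the proof of Lemma 3 there.
We do not need reversibility, thinning, burn-in or the removal of repeated states.

\begin{theorem}\label{markov}
Assume (A4), and assume that either $f\in\Hp$ or $x_1\sim\Pi$.
Then the error bounds for $f\in\Hp$ in Theorems \ref{ridge} and \ref{interp} hold with $(n-m)^{-1}$ replaced by $n(n-m)^{-2}$.
If $x_1\sim\Pi$, the oracle inequality of Theorem \ref{ridge} holds with the same replacement.
\end{theorem}

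The replacement affects only the constant when $m/n$ is bounded away from one.

\subsubsection{Lower Bounds}

In this subsection $\X$ is connected with $C^\infty$ boundary, $L$ is sufficiently large in terms of $\X,a,b$, and the states are independent.
Let $\mathcal{F}$ be the set of triples $(\pi,k,f)$ satisfying (A2), (A3) and $\|f\|_+\le1$.
The obstruction is a test function that a sample is likely to miss.

\begin{lemma}\label{hidden}
For every sufficiently small $h>0$ there is $(\pi,k,f)\in\mathcal{F}$ with $\Pi(\{f\ne0\})\le Ch^d$ and $\Pi(f)\ge ch^{\kappa+d}$.
\end{lemma}

\begin{theorem}\label{lower}
(i) For all large $n$, every estimator $\hat I$ that depends on $f$ only through $(x_i,f(x_i))_{i\le n}$ satisfies
$$\sup_{\mathcal{F}}\E\big(\hat I-\Pi(f)\big)^2\ge c\,n^{-2-2\kappa/d}.$$
The estimator may be randomised and may have complete knowledge of $\pi$ and $k$.

(ii) For all large $m$ and all $n>m$, the interpolating estimator satisfies
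$$\sup_{\mathcal{F}}\E\big(I_{m,n}-\Pi(f)\big)^2\ge c\,(n-m)^{-1}\varepsilon_m .$$
\end{theorem}

Thus the minimax risk over $\mathcal{F}$ has order $n^{-2-2\kappa/d}$.
It is attained by the ridge estimator with $m=\lceil n/2\rceil$ and $\lambda=m^{-2\kappa/d}$.

\subsection{Commentary}

\head{On the Assumptions}
Theorem \ref{ridge} does not require $f\in\Hp$.
Take $\lambda=m^{-2\kappa/d}$ and $m=\lceil n/2\rceil$.
If $\inf_g\{\|f-g\|_2^2+t\|g\|_+^2\}=O(t^\vartheta)$ as $t\downarrow0$, the mean square error is $O(n^{-1-\vartheta(1+2\kappa/d)})$.
It is $o(n^{-1})$ for every $f$ in the $L^2$ closure of $\Hp$.

\head{On the Results}
The lower bounds concern the worst case over $\mathcal{F}$, so a particular triple may converge faster.
However, the field that proves Lemma \ref{hidden} for $\kappa=a<b$ can be taken bounded in any prescribed $C^j$.
When $d\ge2$, the lower bound $cn^{-2-2a/d}$ therefore also holds for any single kernel whose RKHS continuously contains the $C^j$ functions vanishing on $\partial\X$, for some $j$.

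\head{On the Data-Split}
The bound of Theorem \ref{ridge} for $f\in\Hp$ is minimised at $m/n=(d+2\kappa)/(2d+2\kappa)$, which is never below one half.

\head{On Computation}
Direct solution of the linear system costs $O(n^3)$, while the root mean square error is $O(n^{-1-\kappa/d})$.
At equal cost, this beats plain Monte Carlo when $\kappa>d/2$.
The corresponding condition in \cite{OCBG} is $a\wedge b>d$.

\section{Conclusion}\label{conclusion}

Under the assumptions of \cite{OCBG}, the minimax mean square error has order $n^{-2-2\kappa/d}$, and one ridge regression suffices to attain it.
We have not treated unbounded domains, densities that vanish, or chains that are only geometrically ergodic.
The constants may also grow quickly with $d$.

\section{Supplement}\label{supplement}

\subsection{Additional Notation}

Put $s=\nabla\log\pi$.
For $v\in\Hp$ write $v=\Pi(v)+\Stein\phi_v$, where $\phi_v$ is the field of least norm.
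It depends linearly on $v$.
By (A3) and the reproducing property for derivatives \cite[Cor.~4.36]{SC},
\begin{equation}\label{embed}
\|\phi_v\|_{C^{b+1}}\le C\|v\|_+,\qquad\text{and hence}\qquad\|v\|_{C^{a\wedge b}}\le C\|v\|_+ .
\end{equation}
Let $\mathcal{Q}_r$ be the family of half-open cubes of the grid $r\mathbb{Z}^d$ that lie in $\X$.
Each has $\Pi$-measure at least $cr^d$.
Let $\mathcal{Q}_r(x)$ consist of those within the ball of radius $Kr$ about $x$, where $K\ge2\sqrt d$ is fixed in Lemma \ref{local}.

We use the following form of the operator Bernstein inequality \cite{Minsker}, \cite[Thm.~7.7.1]{Tropp}.
Let $\xi_1,\dots,\xi_M$ be independent and identically distributed in a separable Hilbert space, with $\|\xi_j\|\le R$ and $\Sigma=\E\,\xi_1\otimes\xi_1\preceq\mathrm{Id}$.
Then, with universal constants,
\begin{equation}\label{bernstein}
\Prob\Big[\Big\|\frac1M\sum_j\xi_j\otimes\xi_j-\Sigma\Big\|>\eta\Big]\le C(1+\operatorname{tr}\Sigma)\,e^{-cM\eta^2/R^2},\qquad0<\eta\le1 .
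\end{equation}
(This is the intrinsic-dimension bound with variance majorant $R^2(\Sigma+e\otimes e)/M$, for a unit vector $e$.)

\subsection{Proofs of the Upper Bounds}

\begin{lemma}\label{local}
There are $K$ and $0<r_0\le1$ with the following property.
If $r\le r_0$, $x\in\overline\X$, and a finite set $Y$ meets every cube of $\mathcal{Q}_r(x)$, then for all $v\in\Hp$,
\begin{equation}\label{loc}
|v(x)|\le C\big(\max_Y|v|+\|v\|_2+r^\kappa\|v\|_+\big).
\end{equation}
Consequently
\begin{equation}\label{sup}
\|v\|_\infty\le C\big(r^{-d/2}\|v\|_2+r^\kappa\|v\|_+\big).
\end{equation}
If $d\ge2$ and $a<b$, the last term in both bounds can be replaced by $r^{a+1}\|v\|_++r^a\|\phi_v\|_\infty$.
\end{lemma}

\begin{proof}
We begin with a standard polynomial reproduction argument; cf.\ \cite[Ch.~3]{Wendland}.
Let $\mathcal{C}$ be the cone at $x$, truncated at radius $Kr$.
It is convex and its interior contains a ball $B_0$ whose radius is a fixed multiple of $Kr$.
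Let $B_1$ be the concentric ball of half the radius.
By scaling and equivalence of norms, polynomials $q$ of degree at most $b$ satisfy
$$\sup_{\mathcal{C}}\big(|q|+Kr|\nabla q|\big)\le C_0\sup_{B_1}|q|,$$
with $C_0$ independent of $K$.
For large $K$, each point of $B_1$ lies in a cube of $\mathcal{Q}_r(x)$ contained in $B_0$.
Hence $\sup_{B_1}|q|\le\max_{Y\cap\mathcal{C}}|q|+\sqrt d\,C_0K^{-1}\sup_{B_1}|q|$.
Fixing such a $K\ge2\sqrt d\,C_0$ gives $|q(x)|\le2C_0\max_{Y\cap\mathcal{C}}|q|$.
Applying this to Taylor polynomials, we obtain for $0\le j\le b+1$ and $w\in C^j(\mathcal{C})$,
\begin{equation}\label{taylor}
|w(x)|\le C\big(\max_{Y\cap\mathcal{C}}|w|+r^j\|w\|_{C^j(\mathcal{C})}\big).
\end{equation}

If $d\ge2$, take $w=v$ and $j=\kappa$, and use \eqref{embed}.
If $d=1$, take $w=\Pi(v)+\phi_v'=v-s\phi_v$ and $j=b$.
Here $\|w\|_{C^b}\le C\|v\|_+$.
Moreover $\pi(x)\phi_v(x)=\int_{x_0}^x(v-\Pi(v))\pi$, where $x_0\in\partial\X$ is the left end of the component of $x$.
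So $|v-w|\le C\|v\|_2$, and \eqref{loc} follows.

If $d\ge2$ and $a<b$, let $T$ be the Taylor polynomial of $s$ at $x$ of degree $a-1$, with $T=0$ if $a=0$.
Take $w=\Pi(v)+\nabla\cdot\phi_v+T\cdot\phi_v$ and $j=a+1$.
Then $\|w\|_{C^{a+1}(\mathcal{C})}\le C\|v\|_+$ and $|v-w|\le Cr^a\|\phi_v\|_\infty$ on $\mathcal{C}$, which gives the refined bound.

For \eqref{sup}, choose in each cube $Q\in\mathcal{Q}_r(x)$ a point $y$ with $v(y)^2\le\|v\|_2^2/\Pi(Q)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{discrete}]
Put $\rho=(t/M)^{1/d}$ and $\tau=\rho^{2\kappa+d}$.
Give $\Hp$ the Hilbert norm $\|v\|_\tau^2=\|v\|_2^2+\tau\|v\|_+^2$, and let $\xi_x$ represent evaluation at $x$ in this norm.
Put $\Sigma=\E\,\xi_{z_1}\otimes\xi_{z_1}\preceq\mathrm{Id}$ and $\Delta=M^{-1}\sum_j\xi_{z_j}\otimes\xi_{z_j}-\Sigma$.
If $\|\Delta\|\le\frac12$, then $\|v\|_2^2\le M^{-1}\sum_jv(z_j)^2+\frac12\|v\|_\tau^2$ for all $v$, which is $\mathcal{S}(t)$.
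By \eqref{sup} with $r=\rho$, we have $\|\xi_x\|_\tau^2\le CM/t$, and so $\operatorname{tr}\Sigma\le CM$.
Part (i) follows from \eqref{bernstein}.
For part (ii), let $d\ge2$ and $a<b$.

\step{1}{Evaluation is smaller on subspaces of moderate codimension.}
Let $E_0=\Hp$.
For $i\ge1$, let $E_i$ consist of those $v$ for which $\phi_v$ vanishes at the centres of all cubes in $\mathcal{Q}_{2^{-l}}$, $1\le l\le i$.
These closed subspaces decrease, and $E_i$ has codimension at most $C2^{di}$.
By \eqref{taylor} with $j=1$, $\|\phi_v\|_\infty\le C2^{-i}\|v\|_+$ on $E_i$.
Put $\gamma=d/(a+d)$.
If $4^i\le1/\rho$, then $r=2^{\gamma i/d}\rho$ is at most $2^{-i}\wedge\rho^{1/2}$, and the refined form of \eqref{sup} gives
\begin{equation}\label{tail}
\|v\|_\infty^2\le C\big(r^{-d}\|v\|_2^2+r^{2a}4^{-i}\|v\|_+^2\big)\le C\,\frac Mt\,2^{-\gamma i}\|v\|_\tau^2,\qquad v\in E_i .
\end{equation}

\step{2}{Split $\Delta$ into blocks.}
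Fix an integer $q\ge(d+A+1)/\gamma$.
Put $i_0=0$ and $i_j=q^{j-1}\lceil\log_2t\rceil$ for $j\ge1$, and let $j_*$ be the last index with $4^{i_j}\le1/\rho$.
Let $\mathsf{P}_j$ be the orthogonal projection onto $E_{i_j}$ for $j\le j_*$, and $\mathsf{P}_j=0$ for $j>j_*$.
By \eqref{tail}, $\|\mathsf{P}_j\xi_x\|_\tau^2\le C(M/t)2^{-\gamma i_j}$.
With $\mathsf{R}_j=\mathsf{P}_j-\mathsf{P}_{j+1}$ and $\mathsf{S}_j=\mathsf{P}_j-\mathsf{P}_{j+2}$, the expansion $\Delta=\sum_{j,l}\mathsf{R}_j\Delta\mathsf{R}_l$ gives
\begin{equation}\label{blocks}
\|\Delta\|\le\sum_{j=0}^{j_*}\big(3\|\mathsf{S}_j\Delta\mathsf{S}_j\|+2\|\mathsf{R}_j\Delta\mathsf{P}_{j+2}\|\big).
\end{equation}

\step{3}{Bound the blocks.}
The trace of $\mathsf{S}_j\Sigma\mathsf{S}_j$ is at most $C2^{3di_{j+2}}$.
For $j+2\le j_*$ this follows from the rank of $\mathsf{S}_j$.
Otherwise it follows from $M=t\rho^{-d}\le t\,4^{di_{j_*+1}}$.
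Thus \eqref{bernstein} gives
$$\Prob\big[\|\mathsf{S}_j\Delta\mathsf{S}_j\|>2^{-j}/24\big]\le C2^{3di_{j+2}}\exp\big(-c\,4^{-j}\,t\,2^{\gamma i_j}\big).$$
Since $i_{j+2}\le q^2(i_j+i_1)$ and $4^{-j}2^{\gamma i_j}\ge c2^{\gamma i_j/2}$, these probabilities sum to at most $C_At^{-A}$.

The operator $\mathsf{R}_j\Delta\mathsf{P}_{j+2}$ vanishes unless $j+2\le j_*$.
It is an average of $M$ independent centred terms, so its Hilbert--Schmidt norm has second moment at most
$$M^{-1}\operatorname{rank}(\mathsf{R}_j)\sup_x\|\mathsf{P}_{j+2}\xi_x\|_\tau^2\le C2^{(d-\gamma q)i_{j+1}}\le Ct^{-A}2^{-i_{j+1}} .$$
By Chebyshev's inequality, the probabilities $\Prob[\|\mathsf{R}_j\Delta\mathsf{P}_{j+2}\|>2^{-j}/16]$ also sum to at most $C_At^{-A}$.
Outside all these events, \eqref{blocks} gives $\|\Delta\|\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interp}]
Let $\varrho_M$ be the supremum of $\|v\|_2^2$ over all $v$ with $\|v\|_+\le1$ that vanish at $z_1,\dots,z_M$.
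Always $\varrho_M\le C$, and $\varrho_M\le(t/M)^{1+2\kappa/d}$ on $\mathcal{S}(t)$.
Taking $t$ to be a large multiple of $\log M$ in Lemma \ref{discrete}(i) gives $\E\varrho_M\le C(\log M/M)^{1+2\kappa/d}$.
If $d\ge2$ and $a<b$, apply part (ii) with $A=2+2a/d$ at each $t=2^l\le\log^2M$, and part (i) at the largest such $t$.
Summing over $l$ gives $\E\varrho_M\le CM^{-1-2a/d}$.
In all cases
\begin{equation}\label{radius}
\E\varrho_M\le C\varepsilon_M .
\end{equation}
The residual $f-f_m$ is the orthogonal projection of $f$ onto the functions vanishing on $\mathcal{D}_0$.
Hence $\|f-f_m\|_2^2\le\varrho_m\|f\|_+^2$, and \eqref{mse} completes the proof.
\end{proof}

We turn to the ridge estimator.
Fix $\lambda\ge m^{-2\kappa/d}$ and $g\in\Hp$.
For a finite list $S$ of points, let $f_S$ be the ridge fit on $S$, and put
$$\|v\|_S^2=\lambda\|v\|_+^2+\sum_{y\in S}v(y)^2,\qquad p_S(x)=\sup_{v\ne0}\frac{v(x)^2}{\|v\|_S^2}.$$
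By \eqref{embed}, $p_S\le C/\lambda\le Cm^{2\kappa/d}$.
For the training list $D$, expanding the quadratic objective about its minimiser gives
\begin{equation}\label{energy}
\sum_{y\in D}(f-f_D)(y)^2+\|f_D-g\|_D^2\le V:=\sum_{y\in D}(f-g)(y)^2+\lambda\|g\|_+^2 .
\end{equation}

The next lemma is the core of the paper.
A random sample has holes in which $p_D$ is large, and we must show that the residual does not concentrate near them.
To do so we compare a sample that has a hole with a much more likely sample in which a few blocks have been moved into the hole.

\begin{lemma}\label{core}
Fix $N\ge1$ and $c_0>0$.
Let $D$ consist of a deterministic list together with independent random lists $T_1,\dots,T_M$, where $c_0m\le M\le m$.
Suppose that each $T_j$ has at most $2N$ points and contains a distinguished point $z_j\sim\Pi$.
If $m$ is sufficiently large, then
$$\E\|f-f_D\|_2^2\le\frac Cm\,\E V,\qquad\sup_x\E[p_D(x)V]\le C\,\E V ,$$
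with constants that may also depend on $N$ and $c_0$.
\end{lemma}

\begin{proof}
We may assume $\E V<\infty$.
For $I\subset\{1,\dots,M\}$, the subscript $-I$ refers to $D$ with the blocks $T_j$, $j\in I$, removed.
Put $J=\lfloor4\kappa/d\rfloor+1$, so that $dJ\ge4\kappa+1$.

\step{1}{Measure the holes.}
Put $r_\ell=2^\ell M^{-1/d}$ for $\ell\ge0$, and let $\ell_*$ be the least $\ell$ with $2^{d\ell}\ge\log^2M$.
Call a cube \emph{sparse} if it contains at most $J$ of the points $z_j$.
Let $\mathcal{A}$ be the event that no cube of $\mathcal{Q}_{r_{\ell_*}}$ is sparse and that, for all $|I|\le J$ and $v\in\Hp$,
$$\|v\|_2^2\le\frac4M\sum_{j\notin I}v(z_j)^2+\Big(\frac{2\log^2M}{M}\Big)^{1+2\kappa/d}\|v\|_+^2 .$$
On $\mathcal{A}$ we therefore have $\|v\|_2\le C\|v\|_{-I}$ for $|I|\le J$.

Even conditionally on any one block, a cube of $\mathcal{Q}_{r_\ell}$ is sparse with probability at most $C\exp(-c2^{d\ell})$.
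Apply Lemma \ref{discrete}(i) to the points outside $I\cup\{j\}$ and take a union bound over $I$.
This shows that $\Prob[\mathcal{A}^c\mid T_j]$ decays faster than any power of $M$, uniformly in $j$ and $T_j$.

On $\mathcal{A}$, let $\ell(x)\le\ell_*$ be the least $\ell$ for which no cube of $\mathcal{Q}_{r_\ell}(x)$ is sparse, and put $W(x)=16^{\kappa\ell(x)}$.
On $\mathcal{A}^c$, put $W(x)=M^{4\kappa/d}$.
A cube that is not sparse still contains some $z_j$ after $J$ blocks are removed.
So \eqref{loc} on $\mathcal{A}$, and the bound $p_S\le C/\lambda$ on $\mathcal{A}^c$, give
\begin{equation}\label{lev}
p_{-I}(x)\le CW(x)^{1/2}\qquad\text{for all }x\text{ and }|I|\le J .
\end{equation}
The family $\mathcal{Q}_{r_\ell}(x)$ has bounded size, so the probability bounds above give $\E[W(x)\mid T_j]\le C$ for each fixed $x$.
Now $V$ is a nonnegative constant plus a sum of nonnegative functions of single blocks.
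Hence $\E[W(x)V]\le C\,\E V$, which proves the second claim.
In the same way, $M^{4\kappa/d}\,\E[1_{\mathcal{A}^c}V]\le\E V$ for large $M$.

\step{2}{Reduce to a weighted training error.}
Put
$$u=f-f_D,\qquad e_j=\sum_{y\in T_j}u(y)^2,\qquad W_j=\max_{y\in T_j}W(y),\qquad\Gamma=\E\sum_{j=1}^MW_je_j .$$
By \eqref{energy}, $\sum_je_j\le V$, so $\Gamma<\infty$.
Let $\delta_I=f_D-f_{-I}$.
Subtracting the normal equations of the two fits gives
$$\langle\delta_I,v\rangle_{-I}=\sum_{j\in I}\sum_{y\in T_j}u(y)v(y),\qquad v\in\Hp .$$
By \eqref{lev} and the Cauchy--Schwarz inequality,
\begin{equation}\label{remove}
\|\delta_I\|_{-I}^2\le C\sum_{j\in I}W_j^{1/2}e_j,\qquad|I|\le J .
\end{equation}
Take $I=\{j\}$.
Then $\delta_j(z_j)^2\le CW_je_j$ by \eqref{lev}.
Also $\|\delta_j\|_2^2\le CW_je_j$, by the definition of $\mathcal{A}$ on that event and by \eqref{lev} off it.
Since $z_j\sim\Pi$ is independent of $f_{-j}$,
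$$\E\|u\|_2^2\le2\,\E(f-f_{-j})(z_j)^2+2\,\E\|\delta_j\|_2^2\le C\,\E[W_je_j].$$
Averaging over $j$ gives $\E\|u\|_2^2\le C\Gamma/M$.
It remains to prove $\Gamma\le C\,\E V$.

\step{3}{Sort the blocks by the size of the nearby hole.}
For $Q\in\mathcal{Q}_{r_\ell}$, let $\mathcal{J}_Q$ be the set of $j$ such that $Q\in\mathcal{Q}_{r_\ell}(y)$ for some $y\in T_j$.
For fixed $\ell$, each $j$ belongs to at most $C$ of these sets.
Also $z_j\in Q$ implies $j\in\mathcal{J}_Q$.
Put
$$\Gamma_\ell=\E\sum_{Q\in\mathcal{Q}_{r_\ell}}1\{Q\text{ is sparse}\}\sum_{j\in\mathcal{J}_Q}e_j .$$
On $\mathcal{A}$, if $\max_{y\in T_j}\ell(y)=\ell+1$, then $j\in\mathcal{J}_Q$ for some sparse $Q\in\mathcal{Q}_{r_\ell}$.
Hence, for any $\ell_0\ge0$,
\begin{equation}\label{sort}
\Gamma\le(16^{\kappa\ell_0}+1)\,\E V+\sum_{\ell_0\le\ell<\ell_*}16^{\kappa(\ell+1)}\Gamma_\ell .
\end{equation}

\step{4}{Fill the holes.}
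Fix $\ell$.
For $Q\in\mathcal{Q}_{r_\ell}$ and $|I|=J$, define
$$X_{Q,I}=1\big\{\#\{j\notin I:z_j\in Q\}\le J\big\}\sum_{j\in\mathcal{J}_Q\setminus I}\ \sum_{y\in T_j}(f-f_{-I})(y)^2 .$$
This depends only on the blocks outside $I$.
Since $u=(f-f_{-I})-\delta_I$, the bounded overlap of the sets $\mathcal{J}_Q$ and \eqref{remove} give
$$\sum_Q1\{Q\text{ is sparse}\}\sum_{j\in\mathcal{J}_Q}e_j\le2\sum_QX_{Q,I}+C\sum_{j\in I}W_je_j .$$
Taking expectations and averaging over all $I$ of size $J$,
\begin{equation}\label{avg}
\Gamma_\ell\le2\binom MJ^{-1}\sum_Q\sum_I\E X_{Q,I}+\frac CM\,\Gamma .
\end{equation}
Let $G_{Q,I}$ be the event that $z_j\in Q$ for every $j\in I$.
It has probability $\Pi(Q)^J$ and is independent of $X_{Q,I}$, so
$$\E X_{Q,I}=\Pi(Q)^{-J}\,\E[1_{G_{Q,I}}X_{Q,I}].$$
If $1_{G_{Q,I}}X_{Q,I}\ne0$, then $Q$ contains at most $2J$ of the $z_j$, including all those indexed by $I$.
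For a given $Q$ this happens for at most $4^J$ sets $I$.
Each such $I$ lies in $\mathcal{J}_Q$, so \eqref{remove} gives
$$X_{Q,I}\le2\sum_{j\in\mathcal{J}_Q}e_j+2\|\delta_I\|_{-I}^2\le C\sum_{j\in\mathcal{J}_Q}W_je_j .$$
Therefore $\sum_Q\sum_I\E[1_{G_{Q,I}}X_{Q,I}]\le C\Gamma$.
Since $M\Pi(Q)\ge c2^{d\ell}$, inequality \eqref{avg} becomes
$$\Gamma_\ell\le C\big(2^{-dJ\ell}+M^{-1}\big)\Gamma .$$

\step{5}{Absorb.}
Insert this in \eqref{sort} and use $dJ\ge4\kappa+1$ to obtain
$$\Gamma\le(16^{\kappa\ell_0}+1)\,\E V+C\big(2^{-\ell_0}+\ell_*16^{\kappa\ell_*}M^{-1}\big)\Gamma ,$$
where $C$ does not depend on $\ell_0$.
The quantity $\ell_*16^{\kappa\ell_*}$ is at most a power of $\log M$.
Choosing first $\ell_0$ and then $M$ large makes the coefficient of $\Gamma$ on the right at most $\frac12$.
Since $\Gamma$ is finite, $\Gamma\le C\,\E V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ridge}]
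Apply Lemma \ref{core} with $M=m$ and $T_j=(x_j)$.
Here $\E V=m\|f-g\|_2^2+\lambda\|g\|_+^2$.
Use \eqref{mse} and minimise over $g$.
For bounded $m$, the estimate $\|f_m-g\|_\infty^2\le CV/\lambda$ from \eqref{energy} suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{markov}]
For the ridge estimator with a stationary start, let $g\in\Hp$ be arbitrary.
In the other cases take $g=f$.
For the interpolating estimator, use $\lambda=m^{-2\kappa/d}$ in the definitions of $V$, $\|\cdot\|_D$ and $p_D$.
Put $D=\mathcal{D}_0$, $v=f_m-g$ and $\mathcal{K}=\|f-g\|_2^2+\lambda\|g\|_+^2/m$.
In every case $\|v\|_D^2\le V$.

\step{1}{Split the chain.}
We use the standard splitting construction \cite{MT}.
Write $P^N=\upsilon\Pi+(1-\upsilon)R$, where $R$ is a Markov kernel preserving $\Pi$.
Extend the chain beyond time $n$, and consider its $N$-step moves between times congruent to $m$ modulo $N$.
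For each move toss an independent coin with success probability $\upsilon$.
Draw the new state from $\Pi$ on success and from $R$ otherwise.
Then draw the intermediate states from their conditional law under $P$ given the two endpoints.

With a stationary start, $x_i$ has law $\Pi$ given all coins except that of its own move.
Each value of that coin has probability at least $\upsilon$.
So the law of $x_i$ given all the coins is at most $\Pi/\upsilon$, and
\begin{equation}\label{coins}
\E[V\mid\text{coins}]\le Cm\mathcal{K}.
\end{equation}
When $g=f$, this holds for every initial distribution because $V$ is deterministic.

Since $R$ is a contraction of $L^2(\Pi)$, the norm of $P^N$ on centred functions is at most $1-\upsilon$.
Hence a stationary run $y_1,\dots,y_l$ of the chain satisfies
\begin{equation}\label{var}
\E\Big(\sum_{i=1}^l\big(w(y_i)-\Pi(w)\big)\Big)^2\le\frac{2N}{\upsilon}\,l\,\|w\|_2^2,\qquad w\in L^2(\Pi).
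\end{equation}

\step{2}{Bound the fit.}
Group the moves before time $m$ into disjoint consecutive pairs.
Let $M$ be the number of pairs in which both coins succeed.
Let $T_j$ list the $2N-1$ interior states of the $j$th such pair, with middle state $z_j$.
Let $\mathcal{G}$ be generated by all the coins and all the other states.
Given $\mathcal{G}$, the lists $T_j$ are independent and $z_j\sim\Pi$.

With $c_0=\upsilon^2/(8N)$, the event $M<c_0m$ has probability at most $Ce^{-cm}$.
Put $\Theta=m^{2\kappa/d}$ on this event, or if $m$ is too small for Lemma \ref{core}, and $\Theta=1$ otherwise.
Apply Lemma \ref{core} conditionally on $\mathcal{G}$ in the latter case, and $p_D\le Cm^{2\kappa/d}$ in the former.
This gives
\begin{equation}\label{point}
\sup_x\E[v(x)^2\mid\mathcal{G}]\le C\,\Theta\,\E[V\mid\mathcal{G}].
\end{equation}
The same case distinction, with \eqref{coins}, gives $\E\|v\|_2^2\le C\mathcal{K}$ for the ridge estimator.
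For the interpolating estimator $v$ vanishes at every $z_j$, so \eqref{radius} gives $\E\|v\|_2^2\le C\varepsilon_m\|f\|_+^2$.

\step{3}{Bound the average.}
Put $\bar v=v-\Pi(v)$. Then
$$(n-m)\big(I_{m,n}-\Pi(f)\big)=\sum_{i=m+1}^n\big((f-g)(x_i)-\Pi(f-g)\big)-\sum_{i=m+1}^n\bar v(x_i).$$
The first sum vanishes if $g=f$.
Otherwise the chain is stationary, and by \eqref{var} its second moment is at most $C(n-m)\mathcal{K}$.

Let $m+\nu$ be the end of the first successful move after time $m$.
Given $\nu$ and $\mathcal{D}_0$, the chain is stationary from time $m+\nu$ onwards.
By \eqref{var}, the terms of the second sum with $i\ge m+\nu$ contribute at most $C(n-m)\,\E\|v\|_2^2$ to the second moment.
The variable $\nu$ and the states after time $m$ are $\mathcal{G}$-measurable.
By \eqref{point} and \eqref{coins}, the remaining terms therefore contribute at most
$$\E\Big[\nu\sum_{m<i<m+\nu}\bar v(x_i)^2\Big]\le C\,\E[\nu^2\Theta V]\le Cm\mathcal{K}\,\E[\nu^2]\,\E[\Theta]\le Cm\mathcal{K}.$$
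Here $\nu$ and $\Theta$ depend on disjoint sets of coins.
Altogether the mean square error is at most $Cn(n-m)^{-2}(\mathcal{K}+\E\|v\|_2^2)$.
In the interpolating case $\mathcal{K}\le C\varepsilon_m\|f\|_+^2$, and the theorem follows.
\end{proof}

\subsection{Proofs of the Lower Bounds}

We use three standard facts about the divergence.
\begin{enumerate}
\item[(D1)] On a bounded connected domain with smooth boundary, a function that is smooth up to the boundary and has integral zero is the divergence of a field that vanishes on the boundary. The field can be taken in any prescribed class $C^j$ \cite[Thm.~2]{DM}.
\item[(D2)] If $d\ge2$, a divergence-free field $F$ on a box containing the origin is the row-wise divergence of the antisymmetric matrix field $\Omega_{il}(x)=\int_0^1\theta^{d-2}\big(F_i(\theta x)x_l-F_l(\theta x)x_i\big)\,\mathrm{d}\theta$.
\item[(D3)] A smooth function with integral zero, supported in a fixed compact subset of an open box, is the divergence of a field compactly supported in that box. The $C^j$ norm of the field is at most a constant times that of the function. This follows by integrating one coordinate at a time.
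\end{enumerate}

\begin{proof}[Proof of Lemma \ref{hidden}]
It suffices to construct $\pi$, a number $\epsilon$ of order $h^{\kappa+d}$, and a field $\phi$ vanishing on $\partial\X$, such that
$$\|\log\pi\|_{C^{a+1}}+\|\phi\|_{C^{b+1}}\le C$$
and $f=\epsilon+\Stein\phi$ is supported in a set of volume $O(h^d)$.
Indeed, $k(x,x')=\sum_i\phi_i(x)\phi_i(x')$ then satisfies (A3), $\Pi(f)=\epsilon$, and $\|f\|_+^2\le\epsilon^2+d$, so a fixed multiple of $f$ will do.
After a translation and a dilation, which affect only constants, we may assume that $\X\supset[-2,7]\times[-3,3]^{d-1}$.

\step{1}{The case $\kappa=b$.}
Let $\pi$ be uniform and $f(x)=h^b\zeta_0(|x|/h)$, where $\zeta_0\ge0$ is smooth, nonzero and supported in $(\frac12,1)$.
Then $\epsilon:=\Pi(f)=\beta_0h^{b+d}$ for a constant $\beta_0>0$.
The field
$$\Psi(x)=\frac{x}{|x|^d}\int_0^{|x|}\zeta_0(r)r^{d-1}\,\mathrm{d}r$$
has bounded derivatives of every order.
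So $\psi=h^{b+1}\Psi(\cdot/h)$ is bounded in $C^{b+1}$ and has divergence $f$.
For $|x|\ge h$ it is a fixed multiple of $h^{b+d}x/|x|^d$.
If $\chi\in C_c^\infty(\X)$ equals one near the origin, then $\nabla\cdot(\chi\psi)=f+h^{b+d}g_0$ for a fixed smooth $g_0$.
Integrating shows that $g_0+\beta_0$ has integral zero.
By (D1) it equals $\nabla\cdot\psi_0$ for a fixed $\psi_0\in C^{b+1}$ vanishing on $\partial\X$.
Take $\phi=\chi\psi-h^{b+d}\psi_0$.

\vspace{5pt}
Now let $d\ge2$ and $\kappa=a$.
We build a smooth flow through a nozzle, in which a tube of radius about $h$ widens to radius about one.
Along the tube the density rises abruptly in the narrow part and falls slowly in the wide part.
The abrupt rise produces $f$, while the slow fall can be cancelled by a smooth field.

\step{2}{The flow.}
Write $x=(t,y)\in\mathbb{R}\times\mathbb{R}^{d-1}$ and put $\epsilon=h^{a+d}$.
Fix a smooth non-increasing function $\omega$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$.
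Define
$$U=(h+\omega)^{d-1},\qquad H(t)=\frac{\epsilon}{d-1}\int_0^tU^{-1},\qquad w=(h+\omega)e^{H},$$
$$\psi(t,y)=\Big(U(t),\ -\frac{U'(t)+\epsilon}{d-1}\,y\Big).$$
On bounded sets, $\psi$ is bounded in every $C^j$ uniformly in $h$.
Direct differentiation gives
\begin{equation}\label{flow}
\nabla\cdot\psi=-\epsilon,\qquad(\psi\cdot\nabla)\big(w(t)y\big)=0 .
\end{equation}
On $[0,7]$ we have $0\le H\le Ch^{a+1}$ and $|H^{(j)}|\le C_jh^{a+2-j}$ for $j\ge1$.
So $w$ is bounded in $C^{a+1}$ there, with $w\ge h$, and $w\ge1$ on $[0,\frac12]$.
On $[1,7]$ the function $H$ is affine, so $w/h$ is bounded in every $C^j$.

\step{3}{The density.}
Let $\zeta\ge0$ be smooth, nonzero and supported in the unit ball of $\mathbb{R}^{d-1}$.
Put $\eta(t)=(1-\omega(t/h))\,\omega(t-2)$, and let $\pi$ be proportional to
$$\tilde\pi(t,y)=1+\mu\,\eta(t)\,\zeta\big(w(t)y/h\big),$$
where $\mu>0$, of order $h^{a+1}$, is chosen below.
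The perturbation is supported in $[0,3]\times[-1,1]^{d-1}$.
Each of its first $a+1$ derivatives costs at most a factor $C/h$, so $\|\log\pi\|_{C^{a+1}}\le C$.
On $\{t\ge1\}$, $\tilde\pi$ is bounded in every $C^j$.
By \eqref{flow},
$$\psi\cdot\nabla\tilde\pi=\mu\,U\eta'\,\zeta(wy/h)=F+G,$$
where $F$ is the part with $t\le h$ and $G$ is the part with $\frac52\le t\le3$.
Then $F$ is supported in $[0,h]\times\{|y|\le h\}$, and $G$ is bounded in every $C^j$.
Moreover
$$\int G=\mu h^{d-1}\Big(\int\zeta\Big)\int_{5/2}^3\eta'e^{-(d-1)H}\,\mathrm{d}t=-\mu h^{d-1}\Big(\int\zeta\Big)\big(1+O(h)\big).$$
Choose $\mu$ so that $\int G=-\epsilon\operatorname{vol}(\X)$.
This value has order $h^{a+1}$, as required.

\step{4}{Close up the field.}
Fix a smooth $g_1$ supported in $(5,6)\times(-1,1)^{d-1}$ with $\int g_1=\operatorname{vol}(\X)$.
By (D1), there is $\psi_1\in C^{b+2}$ vanishing on $\partial\X$ with $\nabla\cdot\psi_1=g_1-1$.
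On the box $\mathcal{B}=(-2,4)\times(-3,3)^{d-1}$, the field $\psi-\epsilon\psi_1$ is divergence-free.
By (D2) it equals $\nabla\cdot\Omega$, with $\Omega$ antisymmetric and bounded in $C^{b+2}$.
Let $\chi\in C_c^\infty(\mathcal{B})$ equal one near $[0,3]\times[-1,1]^{d-1}$, and put
$$\psi_2=\epsilon\psi_1+\nabla\cdot(\chi\Omega).$$
This field is bounded in $C^{b+1}$, vanishes on $\partial\X$, and equals $\psi$ near the support of $\tilde\pi-1$.
By antisymmetry, $\nabla\cdot\psi_2=\epsilon(g_1-1)$.
Since $\tilde\pi=1$ on the support of $g_1$,
$$\nabla\cdot(\tilde\pi\psi_2)=-\epsilon\tilde\pi+F+(G+\epsilon g_1).$$
The term in parentheses has integral zero and is supported in $[\frac52,6]\times[-1,1]^{d-1}$.
By (D3) it is the divergence of a field $\psi_3$, compactly supported in $(2,7)\times(-2,2)^{d-1}$ and bounded in $C^{b+1}$.
On that box $\tilde\pi\ge1$ is bounded in every $C^j$, so $\phi=\psi_2-\psi_3/\tilde\pi$ is bounded in $C^{b+1}$.
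Finally $\epsilon+\Stein\phi=F/\tilde\pi$, which is supported in a set of volume $O(h^d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
For (i), take $h^d$ to be a small multiple of $1/n$ in Lemma \ref{hidden}.
With probability at least $\frac12$, $f$ vanishes at every $x_i$, and then $f$ and $-f$ produce the same data.
For one of them the mean square error is at least $\frac12\Pi(f)^2\ge cn^{-2-2\kappa/d}$.

For (ii) with $d\ge2$ and $a<b$, take $h^d$ to be a small multiple of $1/m$.
Then $f_m=0$ with probability at least $\frac12$.
By the Cauchy--Schwarz inequality,
$$\sigma^2(f)\ge\Pi(f)^2\Big(\frac1{\Pi(\{f\ne0\})}-1\Big)\ge c\,m^{-1-2a/d},$$
and \eqref{mse} applies.

In the remaining cases let $\pi$ be uniform.
Choose $h$ so that a ball of radius $h$ in $\X$ has mass $p=\log m/(2m)$.
Put $q=\Prob[\mathrm{Bin}(m,p)<d]$ and $B=\lfloor1/(4q)\rfloor$.
Then $cm^{-1/2}\le q\to0$, so $Bq\to\frac14$ and $Bp\to0$.
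Hence $\X$ contains $B$ disjoint balls of radius $h$, with centres $y_1,\dots,y_B$.

Let $\varphi$ be smooth and radial, zero outside the unit ball, with $\nabla\varphi(x)\ne0$ for $0<|x|<1$.
Put $\varphi_j=h^{b+1}\varphi((\cdot-y_j)/h)$.
Let $\mathcal{H}$ be the span of the $\varphi_j$, with
$$\Big\|\sum_j\alpha_j\varphi_j\Big\|_{\mathcal{H}}^2=\sum_j\alpha_j^2+\Big(\sum_j\alpha_j\Big)^2 .$$
The supports are disjoint, so (A3) holds.
The space $\Hp$ consists of the functions $\beta+\sum_j\theta_j\cdot\nabla\varphi_j$ with $\theta_j\in\mathbb{R}^d$, and the squared norm is $\beta^2+\sum_j|\theta_j|^2+|\sum_j\theta_j|^2$.
Take $f$ with $\beta=0$ and every $\theta_j=\mathbf{e}_1/B$, where $\mathbf{e}_1$ is the first basis vector.
Then $\|f\|_+^2\le2$.

Call a ball \emph{deficient} if it contains fewer than $d$ points of $\mathcal{D}_0$.
Multinomial counts are negatively associated \cite{DR}, so exactly one ball is deficient with probability at least $Bq-(Bq)^2\to\frac3{16}$.
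With probability tending to one, some point of $\mathcal{D}_0$ lies outside all the balls.
Suppose that both events occur, and that ball $j$ is the deficient one.

Almost surely, the elements of $\Hp$ that vanish on $\mathcal{D}_0$ are then exactly the functions $\theta\cdot\nabla\varphi_j$ with $\theta\in Z$.
Here $Z\ne\{0\}$ is the orthogonal complement of the vectors $x_i-y_j$, over the points $x_i\in\mathcal{D}_0$ in ball $j$.
The residual $f-f_m$ is the orthogonal projection of $f$ onto this space, so it equals $\theta^*\cdot\nabla\varphi_j$ with
$$\theta^*=\tfrac12(1+B^{-1})\operatorname{proj}_Z\mathbf{e}_1 .$$
Given the counts, the law of $Z$ is rotation invariant, so $|\theta^*|^2$ has conditional mean at least $1/(4d)$.
Since $\sigma^2(\theta^*\cdot\nabla\varphi_j)\ge c|\theta^*|^2h^{2b+d}$, we obtain
$$\E\,\sigma^2(f-f_m)\ge c\,(\log m/m)^{1+2b/d}.$$
Rescaling $f$ and applying \eqref{mse} completes the proof.
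\end{proof}

\end{document}
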